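# Finite-time boundary stabilization of multidimensional hyperbolic PDEs: an obstruction and the minimum size of the controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether linear time-invariant boundary feedback can bring waves to rest in finite time in dimension $d\ge2$. For the wave equation, and for symmetric hyperbolic systems without zero speeds, no static feedback with square-integrable inputs does so, however nonlocal or unbounded it is. The closed-loop eigenvalues always obey Weyl's law. For conservative plants, the decay rate is moreover bounded by a power of the control energy. Dynamic controllers fail as well if they have $o(r^d)$ degrees of freedom up to frequency $r$. This threshold is sharp: for the wave equation with Dirichlet actuation, we design a controller with $O(r^d)$ degrees of freedom that settles in any time larger than the minimum control time.

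## I. INTRODUCTION

This article settles the problem of finite-time stabilization by linear static boundary feedback for the wave equation, and for symmetric hyperbolic systems without zero speeds, in two or more space dimensions. The answer is negative. We also find how large a dynamic controller must be to make it positive.

In one dimension, finite-time stabilization is well understood. Auriol and Di Meglio [1] obtained it for general heterodirectional systems, in the sum of the slowest transport times in the two directions. Other designs and shorter times are given in [2], [3], and networks of strings are treated in [4]. We refer to [5] for a survey of backstepping. The recent multidimensional designs [6], [7] concern scalar transport and systems with collinear velocities. These split into one-dimensional problems along characteristic curves, which waves do not.

For multidimensional waves, exact controllability holds under the geometric control condition [8], and static feedback then achieves any exponential rate [9]. Individual solutions that vanish in finite time were studied for local dissipative boundary conditions in [10]. Local absorbing conditions reduce reflections [11], whereas the exact nonreflecting condition on a sphere [12] uses infinitely many auxiliary variables. To our knowledge, it has remained open whether a feedback with access to the whole state can achieve finite-time convergence, as it does in [1].

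Our contribution consists of three results.

- No static feedback, and no dynamic feedback smaller than a $d$-dimensional medium, changes the leading term of the eigenvalue count (Theorem 1). Finite-time and superexponential stabilization are therefore impossible.
- For a conservative plant, a static feedback with control energy $\kappa^2$ leaves infinitely many eigenvalues in a vertical strip of width $C\kappa^{2d-1}$ (Theorem 2).
- A controller of the critical size achieves finite-time convergence in any time larger than the minimum control time (Theorem 3).

Our approach rests on the idea of [1]: couplings may be kept in the target system provided they are triangular, because a cascade does not delay convergence. We use it in both directions. For the obstruction, we put an arbitrary closed loop in cascade form and show that, when $d\ge2$, the triangular part is too small to account for the dynamics. For the design, we add a triangular coupling to a family of transport equations. It removes their superfluous low frequencies and leaves their settling time unchanged.

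The operator theory behind the cascade form is classical and due to Keldysh, Matsaev, Gohberg and Krein [13], [14]. The main technical difficulty is that an arbitrary feedback satisfies no ellipticity condition, so that even compactness of its resolvent must be proved. Theorem 2 also requires determinants adapted to each frequency scale.

Section II introduces the systems and the feedback laws. Section III derives the cascade form and the obstruction. Section IV bounds the decay rate. Section V contains the dynamic design. Section VI collects the results for the wave equation, and Section VII lists some open questions.

## II. PROBLEM DESCRIPTION

### A. System under consideration

All Hilbert spaces are separable and complex; real systems are complexified. We consider

$$\dot w=(A_0+\Sigma)w+Bu, \tag{1}$$

where $A_0$ is skew-adjoint on $X$ with compact resolvent, $\Sigma$ is bounded on $X$, and $B$ is bounded from $U$ to $D(A_0)'$. Let $\Pi_r$ be the spectral projector of $A_0$ on the eigenvalues of modulus at most $r$. We fix an integer $d\ge2$ and assume the following.

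**(A1)** $\operatorname{rank}\Pi_r\sim c_0r^d$ as $r\to\infty$, with $c_0>0$.

**(A2)** There is a self-adjoint operator $\Lambda\ge1$ on $U$ whose spectral projectors $Q_\eta=\mathbf 1_{[1,\eta]}(\Lambda)$ have rank at most $C\eta^{d-1}$, and

$$\|\Lambda^sB^*\Pi_r\|\le C_s\,r^{s+1/2},\qquad r\ge1,\quad s=0,1,2,\dots$$

These assumptions express that the state lives in dimension $d$ and the input on a boundary. In Section V only, we also use

**(A3)** $\displaystyle\int_0^1\|\Lambda^sB^*e^{tA_0}\varphi\|^2dt\le C\|(1-A_0)^s\varphi\|^2$ for $s=0,1$ and $\varphi\in D(A_0)$.

### B. Examples

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with boundary $\Gamma$ and outer normal $n$. In the first two examples, $U=L^2(\Gamma)$, $\Lambda=(1-\Delta_\Gamma)^{1/2}$, and (A1) is Weyl's law. A real function $\gamma\in C^\infty(\Gamma)$ localizes the actuator.

*Example 1 (Dirichlet actuation).* For $q\in L^\infty(\Omega)$, consider

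$$y_{tt}=\Delta y+q(x)y\ \text{ in }\Omega,\qquad y=\gamma u\ \text{ on }\Gamma, \tag{2}$$

on $X=L^2\times H^{-1}$, with the potential placed in $\Sigma$. Up to sign, $B^*\varphi=\gamma\,\partial_nz$, where $z=(-\Delta)^{-1}\varphi_2\in H^1_0$ (see [15]). If $\varphi=\Pi_r\varphi$, elliptic regularity gives $\|z\|_{H^{s+1}}\le C_sr^s\|\varphi\|$. Then (A2) follows from the trace inequality

$$\|\partial_nz\|^2_{H^s(\Gamma)}\le C_s\|z\|_{H^{s+1}}\|z\|_{H^{s+2}}.$$

Assumption (A3) is the hidden regularity theorem of [16]. It states that free Dirichlet waves have normal derivative in $L^2((0,1)\times\Gamma)$ for data in $H^1_0\times L^2$, and in $H^1((0,1)\times\Gamma)$ for data in $(H^2\cap H^1_0)\times H^1_0$.

*Example 2 (Neumann actuation).* Replace the boundary condition in (2) by $\partial_ny=\gamma u$. Take $X=H^1\times L^2$, let $A_0$ correspond to $y_{tt}=\Delta y-y$, and put the remaining terms in $\Sigma$. Then $B^*\varphi=\gamma\varphi_2|_\Gamma$, and (A2) follows in the same way.

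*Example 3 (first-order systems).* The multidimensional counterpart of the systems of [1] is

$$w_t+M(\partial)w=\Sigma(x)w\ \text{ in }\Omega,\qquad M(\xi)=\sum_{k=1}^d\xi_kM_k. \tag{3}$$

Here $X=L^2(\Omega;\mathbb C^m)$, $\Sigma\in L^\infty$, and the $M_k$ are constant Hermitian matrices. We assume that no speed vanishes, that is, $M(\xi)$ is invertible for real $\xi\neq0$.

To cover all boundary conditions at once, let $u\in U=L^2(\Gamma;\mathbb C^m)$ denote the whole trace of $w$. With $w$ extended by zero, (3) reads

$$w_t=-M(\partial)w+\Sigma w-M(n)u\,\delta_\Gamma\quad\text{in }\mathbb R^d. \tag{4}$$

For this example, (4) takes the place of (1), and (A1)–(A2) are not used.

### C. Control problem

**Definition 1.** A *linear feedback* consists of a Hilbert space $Y$ of controller states, a $C_0$-semigroup $S(t)$ on $X\oplus Y$ with generator $A$, and a bounded operator $F:D(A)\to U$ such that, for $x\in D(A)$,

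$$\pi Ax=(A_0+\Sigma)\pi x+BFx, \tag{5}$$

$$\int_0^1\|FS(t)x\|^2dt\le C\|x\|^2. \tag{6}$$

Here $\pi$ is the projection onto $X$. The feedback is *static* if $Y=\{0\}$. It *settles in time* $T$ if $S(T)=0$.

Condition (5) says that $w=\pi S(t)x$ solves the plant equation with input $u=FS(t)x$. Condition (6) says that this input is locally square integrable. No locality, dissipativity or boundedness of $F$ on the state space is required.

Write $R(\lambda)=(\lambda-A)^{-1}$, and fix a real $\lambda_0\ge1$ larger than the growth bound of $S$. Let $s_1(K)\ge s_2(K)\ge\dots$ denote the singular values of an operator $K$. Thus $s_j(K)$ is the infimum of the norms of its restrictions to subspaces of codimension less than $j$. We measure the size of the controller by

$$\beta_j=s_j\big((I-\pi)R(\lambda_0)\big).$$

The number of $j$ with $\beta_j\ge1/r$ counts its degrees of freedom up to frequency $r$. The order of decay of $\beta_j$ does not depend on $\lambda_0$.

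We call the controller *small* if $\beta_j=o(j^{-1/d})$. Static and finite-dimensional controllers are small. So are controllers made of finitely many delay lines, or of finitely many PDEs on $\Gamma$, when $Y$ is an $L^2$ space and $(I-\pi)D(A)\subset H^1$.

The problem is to decide whether a linear feedback can settle in finite time and, if so, with what size and in what time.

## III. CASCADE FORM OF THE CLOSED LOOP

Let $\mathfrak S$ and $\mathfrak S_0$ be the operator ideals defined by $s_j=O(j^{-1/d})$ and $s_j=o(j^{-1/d})$, respectively. Let $\mathcal S_p$ be the Schatten classes. We write $\operatorname{Re}K=(K+K^*)/2$. A *Volterra operator* is a compact operator with spectrum $\{0\}$.

### A. Target system

We use three classical facts.

**(F1) Schur form** [13, Ch. I]. Let $R$ be compact, with nonzero eigenvalues $\rho_j$ repeated according to algebraic multiplicity. Orthonormalizing its Jordan chains gives an orthonormal family $(e_j)$, possibly finite or empty, with

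$$Re_j=\rho_je_j+\sum_{i<j}\omega_{ij}e_i.$$

If $D=\sum_j\rho_j\langle\cdot,e_j\rangle e_j$, then $V=R-D$ is a Volterra operator.

**(F2) Matsaev's theorem** [14, Ch. III]. Let $V$ be a Volterra operator with $\operatorname{Re}V\in\mathcal S_p$ for some $1<p<\infty$. Then $V=2\mathcal T(\operatorname{Re}V)$, where $\mathcal T$ is the triangular truncation along a maximal chain of invariant subspaces of $V$. The linear map $\mathcal T$ is bounded on every $\mathcal S_p$ with $1<p<\infty$.

**(F3) Ky Fan's theorem** [13, Ch. II]. The property $\#\{j:s_j(K)\ge1/r\}\sim c_0r^d$ is unchanged when an element of $\mathfrak S_0$ is added to $K$.

For $R=R(\lambda_0)$, the decomposition $R=D+V$ is our target system. The diagonal part $D$ carries the eigenvalues and $V$ is the cascade. A closed loop that settles in finite time has no eigenvalues, so it is a pure cascade.

**Lemma 1.** *If $R$ is compact and $\operatorname{Re}R\in\mathfrak S_0$, then $\operatorname{Re}D\in\mathfrak S_0$ and $V\in\mathfrak S_0$.*

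*Proof.* A linear map that is bounded on all $\mathcal S_p$, $1<p<\infty$, preserves $\mathfrak S_0$. Indeed, since $d>1$, it is bounded on $\mathfrak S$ by real interpolation. It sends finite-rank operators into $\mathcal S_d\subset\mathfrak S_0$, and $\mathfrak S_0$ is the closure of the finite-rank operators in $\mathfrak S$.

This applies to the diagonal map

$$\mathcal D(K)=\sum_j\langle Ke_j,e_j\rangle\langle\cdot,e_j\rangle e_j.$$

Hence $\operatorname{Re}D=\mathcal D(\operatorname{Re}R)\in\mathfrak S_0$, and so $\operatorname{Re}V\in\mathfrak S_0$. It also applies to $\mathcal T$, and (F2) gives $V\in\mathfrak S_0$. ∎

**Remark 1.** The lemma is false for $d=1$. Integration on $(0,1)$ is a Volterra operator whose real part has rank one and whose singular values are of order $1/j$. Up to sign, it is the inverse of the transport generator from which the target system of [1] is built.

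### B. The closed-loop resolvent

Set $R_0(\lambda)=(\lambda-A_0)^{-1}$ and $P_\lambda=R_0(\lambda)B:U\to X$. For a finite-rank operator $K$, let

$$[K]=\sum_js_j(K)^{1/2}.$$

This quantity is subadditive [17]. It satisfies $[K_1KK_2]\le(\|K_1\|\|K_2\|)^{1/2}[K]$ and, since $\log(1+s)\le\sqrt s$,

$$\log|\det(I+K)|\le[K]. \tag{7}$$

**Lemma 2.** *For $r\ge1$, write $P_\lambda=P^\flat_\lambda+P^\sharp_\lambda$ with $P^\flat_\lambda=\Pi_{2r}P_\lambda$. Then $P^\sharp_\lambda$ is holomorphic in $|\lambda|<2r$. For $|\lambda|\le r$ and $\eta\ge1$,*

$$\|P^\sharp_\lambda\|\le Cr^{-1/2},\qquad\|P^\sharp_\lambda(I-Q_\eta)\|\le C\eta^{-1/2},\qquad[P^\flat_\lambda]\le\frac{Cr^{d-3/4}}{|\operatorname{Re}\lambda|^{1/2}}. \tag{8}$$

*Moreover, $\|P_r\|\le Cr^{-1/2}$ and $s_j(P_{\lambda_0})=O(j^{-1/(2d-2)})$.*

*Proof.* Let $\nu=2^kr$ with $k\ge1$. On the range of $\Pi_{2\nu}-\Pi_\nu$, the operator $R_0(\lambda)$ has norm at most $2/\nu$. By (A2) with $s=0,1$,

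$$\|(\Pi_{2\nu}-\Pi_\nu)P_\lambda\|\le C\nu^{-1/2},$$

$$\|(\Pi_{2\nu}-\Pi_\nu)P_\lambda(I-Q_\eta)\|\le C\nu^{-1/2}\min(1,\nu/\eta).$$

Summing over $k$ gives the first two bounds.

Next, $s_j(\Lambda^{-1})\le Cj^{-1/(d-1)}$. Thus (A2) with $s=0$ and $s=3(d-1)$ gives

$$s_j(\Pi_{2r}B)\le Cr^{1/2}\min\big(1,(r^{d-1}/j)^3\big).$$

Hence $[\Pi_{2r}B]\le Cr^{d-3/4}$. Since $\|R_0(\lambda)\|\le1/|\operatorname{Re}\lambda|$, we obtain the third bound and the bound on $\|P_r\|$.

Finally, take $r=\lambda_0$. Then $P_{\lambda_0}$ is within $C\eta^{-1/2}$ of an operator of rank $O(\eta^{d-1})$, which proves the last claim. ∎

**Lemma 3.** *Consider (1) under (A1)–(A2), or system (3), with a small controller. Then $R=R(\lambda_0)$ is compact, $\operatorname{Re}R\in\mathfrak S_0$, and*

$$\#\{j:s_j(R)\ge1/r\}\sim c_0r^d.$$

*For (3), $c_0=(2\pi)^{-d}|\Omega|\sum_i|\{\xi:|m_i(\xi)|\le1\}|$, where the $m_i(\xi)$ are the eigenvalues of $M(\xi)$.*

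*Proof.* *Step 1: a resolvent identity.* We claim that

$$\pi R=G\pi+G\Sigma\pi R+PFR, \tag{9}$$

with operators $G$ and $P$ such that

$$\#\{j:s_j(G)\ge1/r\}\sim c_0r^d,\qquad\operatorname{Re}G\in\mathfrak S_0,\qquad s_j(P)=O(j^{-1/(2d-2)}). \tag{10}$$

For (1), apply (5) to $x=Rf$ and take $G=R_0(\lambda_0)$ and $P=P_{\lambda_0}$. Then (10) follows from (A1), the identity $\operatorname{Re}G=\lambda_0G^*G$, and Lemma 2.

For (3), let $\mathcal G=(\lambda_0+M(\partial))^{-1}$ on $\mathbb R^d$. This Fourier multiplier has order $-1$ because no speed vanishes. Equation (4) gives (9) with

$$G=\mathbf 1_\Omega\mathcal G\mathbf 1_\Omega,\qquad Pu=-\mathbf 1_\Omega\mathcal G\big(M(n)u\,\delta_\Gamma\big).$$

The first statement of (10) is the Birman–Solomyak formula for the singular values of a pseudodifferential operator of negative order [18]. The operator $\operatorname{Re}G=\lambda_0\mathbf 1_\Omega\mathcal G^*\mathcal G\mathbf 1_\Omega$ maps into $H^2(\Omega)$, and $P^*$ maps into $H^{1/2}(\Gamma)$. These two facts give the other statements.

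*Step 2: an interpolation inequality for the feedback.* Let $x\in D(A^2)$ and $u(t)=FS(t)x$, so that $\dot u=FS(t)Ax$. With norms in $L^2(0,1;U)$ on the right,

$$\|u(0)\|^2\le\|u\|^2+2\|u\|\|\dot u\|.$$

By (6) and density, $\|Fx\|^2\le C\|x\|(\|x\|+\|Ax\|)$ on $D(A)$. Therefore

$$\|FRf\|\le C\|Rf\|^{1/2}\|f\|^{1/2}. \tag{11}$$

*Step 3: singular values.* By (9), $R=R_1+PFR$, where

$$R_1=G\pi+G\Sigma\pi R+(I-\pi)R\in\mathfrak S.$$

On a subspace of codimension at most $2j-2$, (11) gives

$$\|Rf\|\le s_j(R_1)\|f\|+Cs_j(P)\|Rf\|^{1/2}\|f\|^{1/2}.$$

By Young's inequality, $s_{2j-1}(R)\le2s_j(R_1)+Cs_j(P)^2$. Thus $R\in\mathfrak S$.

Using (11) again, $s_j(FR)\le Cs_j(R)^{1/2}=O(j^{-1/(2d)})$. Consequently

$$s_{2j-1}(PFR)\le s_j(P)\,s_j(FR)=O\big(j^{-\frac1{2d-2}-\frac1{2d}}\big)=o(j^{-1/d}).$$

The operator $G\Sigma\pi R$ has two factors in $\mathfrak S$, so it lies in $\mathfrak S_0$. So does $(I-\pi)R$, by assumption. Hence $R-G\pi\in\mathfrak S_0$, and the lemma follows from (10) and (F3). ∎

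### C. The obstruction

**Theorem 1.** *Let $d\ge2$. Consider (1) under (A1)–(A2), or system (3), with a linear feedback whose controller is small, for instance any static feedback. Then $A$ has compact resolvent, and its eigenvalues $\lambda_j$, counted with algebraic multiplicity, satisfy*

$$\#\{j:|\lambda_j|\le r\}\sim c_0r^d, \tag{12}$$

$$\#\{j:|\lambda_j|\le r,\ |\operatorname{Re}\lambda_j|\ge\varepsilon|\lambda_j|\}=o(r^d)\quad\text{for every }\varepsilon>0. \tag{13}$$

*Moreover, some closed-loop solution has plant state $w(t)=e^{\lambda t}p(t)$, with $p$ a nonzero $X$-valued polynomial. In particular, the plant is stabilized neither in finite time nor faster than every exponential.*

*Proof.* The nonzero eigenvalues of $R$ are $\rho_j=1/(\lambda_0-\lambda_j)$, and the $|\rho_j|$ are the nonzero singular values of $D$. By Lemmas 1 and 3, $D-R\in\mathfrak S_0$. Now (F3) gives (12).

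Apart from a fixed finite set of indices, those counted in (13) satisfy $|\operatorname{Re}\rho_j|\ge\varepsilon/(2r)$. Since $\operatorname{Re}D\in\mathfrak S_0$, there are $o(r^d)$ of them.

Suppose that all generalized eigenvectors lie in $Y$. Then $D=\mathcal D((I-\pi)R)\in\mathfrak S_0$, which contradicts (12). So one of them has a nonzero plant component, and it generates the required solution. ∎

## IV. BOUND ON THE DECAY RATE

Theorem 1 still allows $\operatorname{Re}\lambda_j\to-\infty$. We now exclude this for conservative plants.

**Theorem 2.** *Assume (A1)–(A2) and $\Sigma=0$. Consider an exponentially stabilizing static feedback, and let $\kappa\ge1$ be such that*

$$\int_0^\infty\|u(t)\|^2dt\le\kappa^2\|w(0)\|^2$$

*along its solutions. Then*

$$\limsup_{r\to\infty}\ \frac{\sum_{|\lambda_j|\le r}|\operatorname{Re}\lambda_j|\,|\lambda_j|^{-2}}{\sum_{|\lambda_j|\le r}|\lambda_j|^{-2}}\le C_*\kappa^{2d-1}, \tag{14}$$

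*where $C_*>0$ depends only on the plant. Hence infinitely many eigenvalues satisfy $\operatorname{Re}\lambda_j\ge-2C_*\kappa^{2d-1}$, and the exponential decay rate is at most $C_*\kappa^{2d-1}$.*

The proof occupies the rest of this section. Constants $C$ depend only on the plant.

### A. Return difference operators

For $\operatorname{Re}\mu>0$, the operator $K_\mu=FR(\mu)$ maps the initial state to the Laplace transform of the input. By the Cauchy–Schwarz inequality and (5),

$$\|K_\mu\|\le\kappa(2\operatorname{Re}\mu)^{-1/2},\qquad R(\mu)=R_0(\mu)+P_\mu K_\mu. \tag{15}$$

For $\lambda$ outside the spectrum of $A_0$, define on $U$

$$W(\mu,\lambda)=I+(\lambda-\mu)K_\mu P_\lambda.$$

**Lemma 4.** *If $\operatorname{Re}\mu>0$ and $\operatorname{Re}\nu>0$, then $W(\mu,\nu)W(\nu,\lambda)=W(\mu,\lambda)$. In particular, $W(\mu,\nu)^{-1}=W(\nu,\mu)$.*

*Proof.* The resolvent identity gives $K_\mu-K_\nu=(\nu-\mu)K_\mu R(\nu)$. Together with (15), this yields

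$$W(\mu,\nu)K_\nu=K_\mu\big(I-(\nu-\mu)R_0(\nu)\big).$$

Since $(\lambda-\nu)R_0(\nu)P_\lambda=P_\nu-P_\lambda$, the product $W(\mu,\nu)W(\nu,\lambda)$ equals

$$I+K_\mu\big((\nu-\mu)P_\nu+(\lambda-\nu)P_\lambda-(\nu-\mu)(P_\nu-P_\lambda)\big).$$

This is $W(\mu,\lambda)$. ∎

### B. A determinant at each scale

Fix $r\ge1$ and set $\eta=C_1\kappa^2r$. Using the splitting of Lemma 2, write $W(r,\lambda)=E_r(\lambda)+H_r(\lambda)$, where

$$E_r(\lambda)=I+(\lambda-r)K_rP^\sharp_\lambda(I-Q_\eta),$$

$$H_r(\lambda)=(\lambda-r)K_r\big(P^\flat_\lambda+P^\sharp_\lambda Q_\eta\big).$$

For $|\lambda|\le r$ we have $\|(\lambda-r)K_r\|\le2\kappa r^{1/2}$. By (8), we can fix $C_1\ge1$, depending only on the plant, so that $\|E_r-I\|\le1/2$ on this disc.

The rank of $H_r(\lambda)$ is finite and bounded in $\lambda$. With $\delta=|\operatorname{Re}\lambda|/r$, (8) gives

$$[H_r(\lambda)]\le C\kappa^{1/2}\big(r^{d-1}\delta^{-1/2}+\eta^{d-1}\big)\le C\kappa^{2d-3/2}r^{d-1}\delta^{-1/2}. \tag{16}$$

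Define

$$f_r(\lambda)=\det\big(E_r(\lambda)^{-1}W(r,\lambda)\big)=\det\big(I+E_r^{-1}H_r\big).$$

This function is meromorphic near the closed disc $|\lambda|\le r$, with poles only on the imaginary axis.

**Lemma 5.** *Let $L=\kappa^{2d-1}r^{d-1}\delta^{-3/4}$. In the disc $|\lambda|\le r$:*

1. *off the imaginary axis, the zeros of $f_r$ are the $\lambda_j$, with their algebraic multiplicities;*
2. *$\log|f_r|\le CL$, and $\log|f_r|\ge-CL$ where $\operatorname{Re}\lambda>0$;*
3. *$g_r=f_r/f_{2r}$ is holomorphic without zeros, and $\big|\log|g_r|\big|\le CL$.*

*Proof.* 1) By (15),

$$I+(\lambda-r)R(r)=\big(I+(\lambda-r)R_0(r)\big)\big(I+(\lambda-r)P_\lambda K_r\big).$$

The first factor on the right is invertible off the imaginary axis.

We use the multiplicity of a characteristic value of a holomorphic Fredholm function [19]. It is unchanged by invertible holomorphic factors, and by passing from $I+K_1K_2$ to $I+K_2K_1$. It equals the order of vanishing of the determinant when the latter exists. For the left-hand side above, it is the algebraic multiplicity of $\lambda$ as an eigenvalue of $A$. This proves 1).

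2) The upper bound follows from (7) and (16). If $\operatorname{Re}\lambda>0$, Lemmas 2 and 4 and (15) give

$$\|W(r,\lambda)^{-1}\|=\|W(\lambda,r)\|\le C\kappa\delta^{-1/2}.$$

Since $1/f_r=\det(I-W(r,\lambda)^{-1}H_r)$, the lower bound also follows from (7) and (16).

3) Let $J=W(r,2r)$. Then $\|J^{\pm1}\|\le C\kappa$ and $W(r,\lambda)=JW(2r,\lambda)$. Hence

$$g_r=\det(E_r^{-1}JE_{2r}),\qquad1/g_r=\det(E_{2r}^{-1}J^{-1}E_r),$$

and

$$JE_{2r}-E_r=H_r-JH_{2r},\qquad J^{-1}E_r-E_{2r}=H_{2r}-J^{-1}H_r.$$

In the last two identities the left-hand sides are holomorphic in the disc, and the right-hand sides have bounded rank. So both determinants are holomorphic. Applying (7) and (16) to each of them gives the bound. ∎

### C. Summation over the scales

Let $f\not\equiv0$ be meromorphic near $|\lambda|\le r$. Define $a(f)$ by the expansion $f(\lambda)=c\lambda^m(1+a(f)\lambda+\cdots)$ at the origin, so that $a(fg)=a(f)+a(g)$. Differentiating the Poisson–Jensen formula at the origin gives

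$$-\sum_{0<|z|<r}\operatorname{ord}_z(f)\,\frac{\operatorname{Re}z}{|z|^2}\Big(1-\frac{|z|^2}{r^2}\Big)=\operatorname{Re}a(f)-\frac1{\pi r}\int_0^{2\pi}\log|f(re^{i\theta})|\cos\theta\,d\theta. \tag{17}$$

On the circle $\delta=|\cos\theta|$, so $\delta^{-3/4}$ is integrable.

Apply (17) first to $g_r$. By Lemma 5,

$$|\operatorname{Re}a(f_r)-\operatorname{Re}a(f_{2r})|\le C\kappa^{2d-1}r^{d-2}.$$

Let $r=2^N$ and $\sigma_N=\sum_{k=0}^N2^{k(d-2)}$. Summing over the dyadic scales, we get

$$\operatorname{Re}a(f_r)\le\operatorname{Re}a(f_1)+C\kappa^{2d-1}\sigma_N.$$

Now apply (17) to $f_r$. Zeros and poles on the imaginary axis contribute nothing. The other zeros are the $\lambda_j$, which have negative real parts and so contribute nonnegative terms. In the integral, use the upper bound of Lemma 5 where $\cos\theta<0$ and the lower bound where $\cos\theta>0$. This gives

$$\frac34\sum_{|\lambda_j|\le2^{N-1}}\frac{|\operatorname{Re}\lambda_j|}{|\lambda_j|^2}\le\operatorname{Re}a(f_1)+C\kappa^{2d-1}\sigma_N.$$

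By (12), $\sum_{|\lambda_j|\le2^{N-2}}|\lambda_j|^{-2}\ge\sigma_N/C$ for large $N$. Since $d\ge2$, we have $\sigma_N\to\infty$, so the term $\operatorname{Re}a(f_1)$ disappears from the quotient in the limit. Every large radius lies between some $2^{N-2}$ and $2^{N-1}$, and (14) follows.

The denominator in (14) diverges, which gives the remaining assertions of Theorem 2. ∎

## V. DYNAMIC CONTROL DESIGN

We now show that $o(j^{-1/d})$ cannot be replaced by $O(j^{-1/d})$ in Theorem 1.

A natural target system has one transport equation for each boundary mode. It vanishes in finite time, but it has infinitely many degrees of freedom at each frequency. We remove most of them with a triangular coupling.

### A. Target system

Fix an even function $g\in C_c^\infty(-1,1)$ with $g\ge0$ and $g=1$ on $[-\frac12,\frac12]$. Let

$$\ell(y)=\frac1\pi\int g(\xi)e^{-i\xi y}d\xi,$$

which is a real Schwartz function. Then

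$$\int_0^\infty\ell(y)e^{i\xi y}dy=g(\xi)+i\tilde g(\xi),$$

where $\tilde g$ is real and is bounded together with all its derivatives.

For parameters $\alpha\ge0$ and $b\ge1$, consider on $(0,T)$

$$z_t(t,x)-z_x(t,x)=-\alpha b^2\int_x^T\ell\big(b(y-x)\big)z(t,y)\,dy,\qquad z(t,T)=0. \tag{18}$$

Let $\mathcal A_b$ be its generator on $L^2(0,T)$, and let $O_b$ map the initial state to the output $z(\cdot,0)$. As in the target system of [1], the coupling is triangular, here with respect to position.

Below, functions of time are extended by zero, and $\mathbf 1_{|D|\le2b}$ is the Fourier projector on the frequencies in $[-2b,2b]$.

**Lemma 6.** *System (18) vanishes at time $T$, and $\|O_b\|\le1$. Given $0<T_1<T$ and $\varepsilon>0$, there are $\alpha>0$, $b_0\ge1$ and $C$ such that, for $b\ge b_0$:*

1. *$s_j\big((1-\mathcal A_b)^{-1}\big)\le C/\max(b,j)$;*
2. *there is a linear map $L_b:L^2(0,T_1)\to L^2(0,T)$ with $\|L_b\|\le2$ and*

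$$\|O_bL_bv-v\|\le\varepsilon\|v\|+\|\mathbf 1_{|D|\le2b}v\|.$$

*Proof.* Consider the same equation on $\mathbb R$, with the integral extended to $+\infty$. Its solution operator is the Fourier multiplier $e^{tm(\xi)}$, where

$$m(\xi)=i\omega(\xi)-\alpha b\,g(\xi/b),\qquad\omega(\xi)=\xi-\alpha b\,\tilde g(\xi/b).$$

It is the left translation by $t$ composed with the exponential of a bounded convolution. This convolution preserves vanishing on any half-line $(x_0,\infty)$. So the equation restricts to $(0,\infty)$, and data supported in $(0,T)$ give the solutions of (18). These vanish for $x>T-t$.

Since $g\ge0$, solutions on $(0,\infty)$ satisfy $\frac d{dt}\|z\|^2\le-|z(t,0)|^2$. Therefore

$$\|z(\cdot,0)\|_{L^2(0,\infty)}\le\|z(0,\cdot)\|_{L^2(0,\infty)}. \tag{19}$$

This proves the first assertions.

Choose $\alpha>0$ so small that

$$|\omega(\xi)-\xi|\le b/4,\qquad\tfrac12\le\omega'\le c_1,\qquad\text{with }c_1<\min(2,T/T_1).$$

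This choice is independent of $b$. All higher derivatives of $\omega$ are $O(1/b)$.

1) If $|\xi|\le b/2$, then $\operatorname{Re}m=-\alpha b$. Otherwise $|\omega(\xi)|\ge|\xi|/2$. Hence $|1-m(\xi)|\ge(b+|\xi|)/C$. The operator $(1-\mathcal A_b)^{-1}$ is the compression of the multiplier $(1-m)^{-1}$ to $(0,T)$. It has norm at most $C/b$ and is bounded into $H^1(0,T)$ uniformly in $b$. This proves 1).

2) Let $\vartheta$ be smooth with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-\frac32,\frac32]$. Define $\zeta\in L^2(\mathbb R)$ and $L_b$ by

$$\hat\zeta(\xi)=\vartheta(\xi/b)\,\hat v(\omega(\xi))\,\omega'(\xi),\qquad L_bv=\zeta|_{(0,T)}.$$

Then $\|\zeta\|\le c_1^{1/2}\|v\|$. By density we may assume $v\in C_c^\infty(0,T_1)$.

On the support of $\hat\zeta$ we have $m=i\omega$. The solution on $\mathbb R$ with data $\zeta$ therefore has the trace

$$\frac1{2\pi}\int e^{it\omega(\xi)}\vartheta(\xi/b)\,\hat v(\omega(\xi))\,\omega'(\xi)\,d\xi$$

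at $x=0$. Taking $\omega$ as the variable of integration, we see that this trace differs from $v$ by at most $\|\mathbf 1_{|D|\le2b}v\|$ in $L^2$. By (19), it differs from $O_bL_bv$ on $t>0$ by at most $\|\zeta\|_{L^2(T,\infty)}$.

To bound this tail, differentiate $\hat\zeta$ a number $N$ of times and use $\|\hat v^{(l)}\|\le T_1^l\|\hat v\|$. Every term except $\vartheta\,\hat v^{(N)}(\omega)(\omega')^{N+1}$ has a coefficient $O(1/b)$. Thus

$$\|\zeta\|_{L^2(T,\infty)}\le T^{-N}\|x^N\zeta\|\le\Big(c_1^{1/2}(c_1T_1/T)^N+C_N/b\Big)\|v\|.$$

Choosing $N$ and then $b_0$ large makes the right-hand side at most $\varepsilon\|v\|$. ∎

### B. Frequency content of null controls

Assume (A1)–(A3), and let $A_\Sigma=A_0+\Sigma$, which generates a group. By (A3) with $s=0$ and Duhamel's formula, the map

$$\Phi u=-\int_0^Te^{-tA_\Sigma}Bu(t)\,dt$$

is bounded from $L^2(0,T;U)$ to $X$. The input $u$ steers the state $\Phi u$ to zero at time $T$.

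Let $(\psi_k)$ be an orthonormal basis of $U$ with $\Lambda\psi_k=\eta_k\psi_k$, and write $u_k=\langle u,\psi_k\rangle$. The next lemma says that the $k$-th boundary mode is hardly needed at time frequencies far below $\eta_k$. It uses the Hilbert Uniqueness Method with a smooth time cutoff, as in [20].

**Lemma 7.** *Suppose that (1) is exactly controllable in time $T_0$, and let $T_0<T_1<T$. There is a bounded map $\Psi:X\to L^2(0,T_1;U)$ with $\Phi\Psi=I$ such that $u=\Psi w$ satisfies*

$$\Big(\sum_{\eta_k>\eta}\|\mathbf 1_{|D|\le2\varepsilon\eta_k}u_k\|^2\Big)^{1/2}\le C(\varepsilon+\eta^{-1/2})\|w\|$$

*for all $\varepsilon>0$ and $\eta\ge1$.*

*Proof.* Let $\chi\in C_c^\infty(0,T_1)$ be nonnegative and equal to $1$ on an interval of length $T_0$. Exact controllability and the group property make $\Phi\chi\Phi^*$ coercive. Set $\Psi=\chi\Phi^*(\Phi\chi\Phi^*)^{-1}$. Then $u=\chi B^*\varphi$, where

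$$\dot\varphi=A_0\varphi-\Sigma^*\varphi,\qquad\|\varphi(t)\|\le C\|w\|\ \text{ on }[0,T].$$

Let $p=R_0(1)\varphi$. It solves $\dot p=A_0p-R_0(1)\Sigma^*\varphi$, with initial value and source bounded in $D(A_0)$ by $C\|w\|$. By (A3) with $s=1$ and Duhamel's formula,

$$\|\Lambda B^*p\|_{L^2(0,T;U)}\le C\|w\|.$$

Since $\varphi=p-\dot p-R_0(1)\Sigma^*\varphi$, we have $u=u^{(1)}+\partial_tu^{(2)}$, where

$$u^{(1)}=(\chi+\chi')B^*p-\chi B^*R_0(1)\Sigma^*\varphi,\qquad u^{(2)}=-\chi B^*p.$$

The adjoint of $B^*R_0(1)$ is $-P_{-1}$. Lemma 2 with $r=1$, together with (A2), gives $\|P_{-1}(I-Q_\eta)\|\le C\eta^{-1/2}$. Therefore

$$\|(I-Q_\eta)u^{(1)}\|\le C\eta^{-1/2}\|w\|,\qquad\|\Lambda u^{(2)}\|\le C\|w\|.$$

By Plancherel's theorem, the quantity to be estimated is at most $\|(I-Q_\eta)u^{(1)}\|+2\varepsilon\|\Lambda u^{(2)}\|$. ∎

### C. Transformation and control law

**Theorem 3.** *Assume (A1)–(A3), and suppose that (1) is exactly controllable in time $T_0$. For every $T>T_0$, there is a linear feedback that settles in time $T$ and satisfies $\beta_j=O(j^{-1/d})$.*

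*Proof.* Fix $T_1\in(T_0,T)$, and let $\varepsilon\in(0,1)$ be chosen below. Take $\alpha$ and $b_0$ from Lemma 6, and set $\eta=\max(b_0/\varepsilon,\varepsilon^{-2})$.

*Target system.* On $Z=\bigoplus_kL^2(0,T)$, take one copy of (18) for each $k$.

- If $\eta_k>\eta$, use the parameters $\alpha$ and $b=\varepsilon\eta_k$.
- If $\eta_k\le\eta$, use pure transport. Its output equals its initial state, and we let $L_b$ be extension by zero.

The direct sum is a contraction semigroup $S_Z$ with $S_Z(T)=0$. Let $A_Z$ be its generator and set $F_Zz=\sum_kz_k(0)\psi_k$. The energy inequality shows that $F_Z$ is bounded on $D(A_Z)$ and that the output map $O:Z\to L^2(0,T;U)$ has norm at most $1$.

*Size.* By Lemma 6, a coupled channel contributes singular values at least $1/r$ to $(1-A_Z)^{-1}$ only if $\varepsilon\eta_k\le Cr$. There are $O(r^{d-1})$ such channels and finitely many uncoupled ones. Each contributes $O(r)$ such values. Hence

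$$(1-A_Z)^{-1}\in\mathfrak S. \tag{20}$$

*Transformation.* Define $\Theta=\Phi O:Z\to X$, and let $\mathcal L$ be the direct sum of the maps $L_b$. Lemmas 6 and 7 give

$$\|O\mathcal L\Psi-\Psi\|\le C\varepsilon,$$

with $C$ independent of $\varepsilon$. For small $\varepsilon$ we obtain $\|\Theta\mathcal L\Psi-I\|<1$, so $\Theta$ is onto.

Let $z\in Z$ and $u=Oz$, extended by zero. The output of $S_Z(t)z$ is $u(t+\cdot)$. Therefore

$$\Theta S_Z(t)z=-\int_t^\infty e^{(t-s)A_\Sigma}Bu(s)\,ds,$$

which solves (1) with input $u$.

*Control law.* Let $Y=\ker\Theta$, and let $\pi_Y$ be the orthogonal projector of $Z$ onto $Y$. The map $\mathcal Jz=(\Theta z,\pi_Yz)$ is an isomorphism from $Z$ onto $X\oplus Y$. Define

$$S(t)=\mathcal JS_Z(t)\mathcal J^{-1},\qquad F=F_Z\mathcal J^{-1}.$$

The previous paragraph gives (5), and the bound on $O$ gives (6). We have $S(T)=0$, so the plant and the controller both reach zero from every initial state. Finally, (20) gives $\beta_j=O(j^{-1/d})$. ∎

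## VI. MAIN RESULT FOR THE WAVE EQUATION

**Corollary 1.** *Let $d\ge2$. Suppose that the wave equation (2) is exactly controllable, and let $T_*$ be the infimum of its control times.*

1. *No linear feedback with $\beta_j=o(j^{-1/d})$ settles in finite time. In particular, no static feedback does.*
2. *For every $T>T_*$, some linear feedback with $\beta_j=O(j^{-1/d})$ settles in time $T$. No linear feedback of any size settles in a time $T<T_*$.*
3. *If $q=0$, a static feedback with decay rate $\mu$ has $\kappa\ge(\mu/C_*)^{1/(2d-1)}$.*

*Proof.* Example 1 verifies (A1)–(A3), so Theorems 1–3 apply. A feedback that settles in time $T$ provides null controls in time $T$. For a group, null and exact controllability are equivalent, so $T\ge T_*$. ∎

**Remark 2.** An open-loop control of bounded energy brings the wave exactly to rest. Item 3 shows that static feedback cannot approach this behavior with bounded control energy. It applies in particular to the rapid stabilization laws of [9].

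**Remark 3.** The exact nonreflecting condition of [12] in three dimensions attaches $l$ auxiliary variables to each spherical harmonic of degree $l$. Up to degree $r$ this makes a number of variables of order $r^3$, in agreement with the threshold found here.

## VII. CONCLUDING REMARKS

Linear static boundary feedback can turn a one-dimensional hyperbolic system into a pure cascade. For multidimensional waves it cannot, because the cascade part of the closed loop is negligible and Weyl's law survives. Finite-time convergence of the Dirichlet-controlled wave equation is recovered, arbitrarily close to the minimum time, by a controller of the same order of size as the plant.

Several questions remain. We do not claim that the exponent $2d-1$ in Theorem 2 is optimal, and that theorem is proved only for $\Sigma=0$. Theorem 3 relies on (A3), which we verified only for Dirichlet actuation. It says nothing about the endpoint $T=T_*$ or about robustness. Nonlinear laws, time-varying laws and inputs rougher than $L^2$ fall outside Definition 1.

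Finally, the systems of [6], [7] have vanishing speeds in the directions transverse to the flow and can be stabilized in finite time. A classification of the symmetric systems that lie between that class and (3) is open.

## REFERENCES

[1] J. Auriol and F. Di Meglio, Minimum time control of heterodirectional linear coupled hyperbolic PDEs, *Automatica* 71 (2016); arXiv:1510.04424.

[2] J.-M. Coron, L. Hu and G. Olive, Finite-time boundary stabilization of general linear hyperbolic balance laws via Fredholm backstepping transformation, *Automatica* 84 (2017).

[3] J.-M. Coron and H.-M. Nguyen, Optimal time for the controllability of linear hyperbolic systems in one-dimensional space, *SIAM J. Control Optim.* 57 (2019).

[4] F. Alabau-Boussouira, V. Perrollaz and L. Rosier, Finite-time stabilization of a network of strings, *Math. Control Relat. Fields* 5 (2015).

[5] R. Vazquez, J. Auriol, F. Bribiesca-Argomedo and M. Krstic, Backstepping for partial differential equations: a survey, arXiv:2410.15146.

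[6] M. C. Belhadjoudja, Backstepping control of first-order hyperbolic equations in arbitrary dimensions with non-trapping characteristics, arXiv:2605.25217.

[7] M. C. Belhadjoudja, Backstepping control of multidimensional coupled first-order hyperbolic PDEs with collinear velocities, arXiv:2606.10539.

[8] C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, *SIAM J. Control Optim.* 30 (1992).

[9] V. Komornik, Rapid boundary stabilization of linear distributed systems, *SIAM J. Control Optim.* 35 (1997).

[10] A. Majda, Disappearing solutions for the dissipative wave equation, *Indiana Univ. Math. J.* 24 (1975).

[11] B. Engquist and A. Majda, Absorbing boundary conditions for the numerical simulation of waves, *Math. Comp.* 31 (1977).

[12] M. J. Grote and J. B. Keller, Exact nonreflecting boundary conditions for the time dependent wave equation, *SIAM J. Appl. Math.* 55 (1995).

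[13] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[14] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, AMS, 1970.

[15] M. Tucsnak and G. Weiss, *Observation and Control for Operator Semigroups*, Birkhäuser, 2009.

[16] I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, *J. Math. Pures Appl.* 65 (1986).

[17] S. Yu. Rotfel'd, Remarks on the singular numbers of a sum of completely continuous operators, *Funct. Anal. Appl.* 1 (1967).

[18] M. Sh. Birman and M. Z. Solomyak, Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols, *Vestnik Leningrad. Univ.* 13 (1977).

[19] I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Math. USSR Sbornik* 13 (1971).

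[20] B. Dehman and G. Lebeau, Analysis of the HUM control operator and exact controllability for semilinear waves in uniform time, *SIAM J. Control Optim.* 48 (2009).
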